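\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\ROS}{\mathsf{ROS}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\Cod}{\operatorname{Cod}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathfrak{F}}

\title{The strength of Rosenthal's $\ell_1$ theorem}
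\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B30 (primary), 03F35, 03D55, 05D10, 46B25 (secondary)}
\keywords{Reverse mathematics, Ramsey theory, largeness notions, Banach spaces}

\begin{document}

\begin{abstract}
Rosenthal's $\ell_1$ theorem is a basic application of Ramsey's theorem for barriers. We compare it with the principles $\RT^{!\alpha}_2$ for colorings of exactly $\alpha$-large sets. The theorem is provable in $\ATR$ and false in the hyperarithmetical sets, so it does not follow from these principles. It also yields none of them for $\alpha\geq 3$: it has an $\omega$-model omitting the halting set, and adding it to one level of the hierarchy never gives the next. Moreover, together with weak K\"onig's lemma and Ramsey's theorem for pairs, it is $\forall\Pi^0_3$-conservative over $\RCA$. Thus Rosenthal's theorem is finitistically reducible, although hyperarithmetical analysis does not prove it.
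\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem extends from sets of a fixed finite size to the barriers of Nash-Williams, whose members may have unbounded size. The standard examples are the families of exactly $\alpha$-large sets, and their partition theorems $\RT^{!\alpha}_2$ form a hierarchy. Carlucci, Volpi and Zdanowski \cite{CVZ}, extending \cite{CZ}, showed that its infinite levels below $\Gamma_0$ correspond to the transfinite Turing jumps. Above all these levels lies the open Ramsey theorem, which is equivalent to $\ATR$.

One of the best known uses of this theory is the $\ell_1$ theorem of Rosenthal \cite{Ros}, which we denote by $\ROS$:
\begin{quote}
\emph{Every bounded sequence in a real Banach space has a subsequence that is either weakly Cauchy or equivalent to the unit vector basis of $\ell_1$.}
\end{quote}
Rosenthal's proof is a transfinite induction. The proof now usually given, due to Farahat \cite{Far}, applies the open Ramsey theorem. How much of the hierarchy does the theorem need, and how much does it give back? Both proofs suggest an equivalence with $\ATR$. We show that the answer is very different.

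\begin{theorem}[Main theorem]\label{main}
\leavevmode
\begin{enumerate}
\item $\ATR$ proves $\ROS$.
\item $\ROS$ is false in the $\omega$-model $\HYP$ of hyperarithmetical sets. Hence it does not follow from $\Sigma^1_1\text{-}\mathsf{DC}_0$, full induction and all the principles $\RT^{!\alpha}_2$, $\alpha<\Gamma_0$.
\item There is an $\omega$-model of $\WKL+\ROS$ that omits $\emptyset'$. For $3\leq\alpha<\Gamma_0$, there is an $\omega$-model of $\RT^{!\alpha}_2+\ROS$ in which $\RT^{!\alpha\cdot\omega}_2$ fails.
\item $\WKL+\RT^2_2+\ROS$ is $\forall\Pi^0_3$-conservative over $\RCA$. In particular, it is $\Pi^0_2$-conservative over primitive recursive arithmetic.
\end{enumerate}
\end{theorem}

Here a $\forall\Pi^0_3$ sentence is a universal closure of a $\Pi^0_3$ formula, which may have set variables. Parts (2) and (3) say that $\ROS$ is incomparable with $\ACA$ and with every system of iterated jumps in the hierarchy. In particular it is equivalent to none of the five main systems of reverse mathematics. What leaves room for this is the logical form of the theorem. Being weakly Cauchy is a $\Pi^1_1$ property, so $\ROS$ is a $\Pi^1_3$ statement, and in a given model only the functionals of that model have to converge.

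We are not aware of an earlier analysis of $\ROS$ in reverse mathematics. Debs \cite{Debs} obtained hyperarithmetical convergent subsequences for effectively given sequences that are relatively compact among the Borel functions. Kreuzer \cite{Kre} related the one-dimensional case of $\ROS$ to the cohesive principle. Part (4) without $\ROS$ is the theorem of Patey and Yokoyama \cite{PY}; by part (2), our theory properly extends theirs. The closest analogues of our results are the almost theorems of hyperarithmetic analysis studied by Shore \cite{Sho}, which are also very weak over $\RCA$ and unprovable in $\ACA$.

The main new idea replaces Ramsey's theorem for barriers with the pigeonhole principle, applied to a row of finite blocks from right to left. Each block is made homogeneous for the behavior of functionals on the blocks after it. A single functional that oscillates on every block then produces an $\ell_1$-sequence with one element in each block. Thinning blocks from right to left also occurs in the work of Ko{\l}odziejczyk and Yokoyama \cite{KY} on colorings of pairs. The other tools we borrow are credited where they appear.

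Section \ref{prelim} reduces $\ROS$ to a combinatorial dichotomy. Sections \ref{lower} and \ref{upper} prove parts (2) and (1). Section \ref{omit} builds the $\omega$-models of part (3), and Section \ref{cons} proves part (4) using large finite sets.

\section{Preliminaries}\label{prelim}

Our references are \cite{Sim} for reverse mathematics and \cite{Sac} for hyperarithmetical theory. For sets of numbers, $F<G$ means that every element of $F$ is below every element of $G$. An $\omega$-model is always a model of $\RCA$, that is, a Turing ideal. A \emph{Scott ideal} is an $\omega$-model of $\WKL$.

\subsection{Ramsey's theorem for $\alpha$-large sets}

A finite set $\{n_0<\dots<n_k\}$ is \emph{exactly $\alpha$-large} if the descent $\alpha[n_0][n_1]\cdots[n_k]$ along the fundamental sequences of \cite{CVZ} first reaches $0$ at its last step. The principle $\RT^{!\alpha}_2$ says that each $2$-coloring of the exactly $\alpha$-large subsets of an infinite set has an infinite homogeneous set. We need only the following consequence of the main theorem of \cite{CVZ}, whose finite case is classical \cite[Section III.7]{Sim}.

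\begin{theorem}\label{cvz}
For $3\leq\alpha<\Gamma_0$, an $\omega$-model satisfies $\RT^{!\alpha}_2$ if and only if it is closed under the $\alpha$-th Turing jump.
\end{theorem}

\subsection{Banach spaces}

Separable Banach spaces and bounded linear functionals are coded as in \cite[Section II.10]{Sim}. Scalars are real. A sequence of reals $(y_n)$ is \emph{Cauchy along} an infinite set $H$ if for every $k\geq1$ there is $m$ such that $|y_p-y_q|<1/k$ for all $p,q\in H$ above $m$. As in the classical definition, no modulus is required.

\begin{definition}
$\ROS$ is the following statement. For each bounded sequence $(x_n)$ in a separable Banach space there is an infinite set $H$ such that one of the following holds:
\begin{itemize}
\item $(\varphi(x_n))$ is Cauchy along $H$ for every bounded linear functional $\varphi$;
\item for some $\delta>0$ we have $\|\sum a_nx_n\|\geq\delta\sum|a_n|$ for all finite rational sequences $(a_n)$ supported in $H$.
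\end{itemize}
In the second case we call $(x_n)_{n\in H}$ an \emph{$\ell_1$-sequence}.
\end{definition}

\subsection{A combinatorial dichotomy}

Let $D_n=\{i/(n+1):|i|\leq n+1\}$. A \emph{grid sequence} is a finite or infinite sequence $z$ with $z(n)\in D_n$. A \emph{grid tree} is a tree of finite grid sequences. A \emph{pattern} is a finite partial function from $\N$ to $\{0,1\}$.

The next three notions are relative to rational \emph{thresholds} $r<s$.
\begin{itemize}
\item $z$ \emph{realizes} a pattern $\pi$ if $z$ is defined on the domain of $\pi$, with $z(n)\leq r$ when $\pi(n)=0$ and $z(n)\geq s$ when $\pi(n)=1$.
\item A set of sequences \emph{shatters} a finite set $F$ if its members realize every pattern with domain $F$.
\item $z$ \emph{oscillates on} a set $C$ if $z(p)\leq r$ and $z(q)\geq s$ for some $p,q\in C$.
\end{itemize}

\begin{definition}
Let $T$ be a grid tree and $H$ an infinite set. We call $H$ \emph{convergent} for $T$ if every path of $T$ is Cauchy along $H$. We call $H$ \emph{independent} for $T$ if there are thresholds such that, for all finite $F\subseteq H$ and $m>\max F$, the members of $T$ of length $m$ shatter $F$. The principle $\CI$ says that each grid tree has a convergent or an independent set.
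\end{definition}

For fixed thresholds, independence is a $\Pi^0_1$ property. In $\WKL$ it says that the paths of $T$ shatter each finite subset of $H$. The next lemma is the usual passage from independence to $\ell_1$ \cite{Ros}.

\begin{lemma}[$\WKL$]\label{reduction}
$\CI$ implies $\ROS$.
\end{lemma}

\begin{proof}
Assume $\|x_n\|\leq1$. For a finite rational sequence $a$, let $\nu(a)=\|\sum a_nx_n\|$ and $e(a)=\sum|a_n|/(n+1)$. Let $\nu_m(a)$ be a rational within $2^{-m}$ of $\nu(a)$. Put a grid sequence $z$ into $T$ if
\[
\Big|\sum a_nz(n)\Big|\leq\nu_m(a)+2^{-m}+e(a)
\]
for all $m\leq|z|$ and all $a$ of length and code at most $m$. The paths of $T$ are the infinite grid sequences with $|\sum a_nz(n)|\leq\nu(a)+e(a)$ for all $a$.

If $\|\varphi\|\leq1$, there is a grid sequence with $|z(n)-\varphi(x_n)|\leq1/(n+1)$ for all $n$, and it is a path. So a convergent set gives a weakly Cauchy subsequence.

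Suppose $H$ is independent with thresholds $r<s$. We may assume $1/(n+1)\leq(s-r)/4$ for $n\in H$. Given $a$ supported in $H$, take a path $z$ that is at least $s$ where $a_n>0$ and at most $r$ where $a_n<0$. Take a path $z'$ realizing the opposite pattern. Then
\[
(s-r)\sum|a_n|\leq\sum a_n(z(n)-z'(n))\leq2\nu(a)+\frac{s-r}{2}\sum|a_n|.
\]
So $\delta=(s-r)/4$ works.
\end{proof}

\section{Lower bound}\label{lower}

We build a computable sequence in which every hyperarithmetical subsequence fails both alternatives. The idea is that a sufficiently high jump yields a functional that oscillates on any given subsequence, while the space is too small to contain $\ell_1$.

\begin{theorem}\label{hyp}
There is a computable bounded sequence $(e_n)$ in a computable Banach space with the following property. For every infinite $H\in\HYP$, the sequence $(e_n)_{n\in H}$ is not an $\ell_1$-sequence, and there is a bounded linear functional $\varphi\in\HYP$ such that $(\varphi(e_n))$ is not Cauchy along $H$.
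\end{theorem}

\begin{proof}
Let $\prec$ be a Harrison order \cite{Har}, that is, a computable linear order whose well-founded part $W$ has type $\omega_1^{\mathrm{CK}}$. The set $W$ is not $\Sigma^1_1$. Being a jump hierarchy along $\prec$ up to $a$ is a $\Pi^0_2$ property. Adjoining least Skolem functions gives uniformly computable trees $S_a\subseteq\N^{<\N}$ whose paths correspond to these hierarchies. For $a\in W$ the tree $S_a$ has a unique path $f_a$. It is hyperarithmetical, and every hyperarithmetical set is computable from some such $f_a$.

Code pairs so that $\langle p,\tau\rangle>\max(p,|\tau|)$ for strings $\tau$. A \emph{$b$-run} is a finite or infinite sequence $p_0<p_1<\cdots$, possibly empty, of the following form. First, $p_0=\langle a,i\rangle$ with $a\preceq b$, and $\tau_0$ is the empty string. Next, $p_{k+1}=\langle p_k,\tau_{k+1}\rangle$, where $\tau_{k+1}\in S_a$ is a minimal proper extension $\tau$ of $\tau_k$ on which the $i$-th oracle machine, with input $p_k$, halts within $|\tau|$ steps with output below $|\tau|$. An infinite run determines a path of $S_a$, and is determined by that path together with $a$ and $i$.

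For a run $P$, let $z_P(n)\in\{0,1\}$ be the parity of the number of terms $p_k\leq n$. The set $K_b$ of all $z_P$, for $b$-runs $P$, is closed. The initial segments of its members form a computable set, since every finite run gives a member. Hence
\[
\Big\|\sum a_ne_n\Big\|=\max_{z\in K_b}\Big|\sum a_nz(n)\Big|
\]
defines a computable Banach space $X_b$, uniformly in $b$. It is the closed span of the coordinate functions $e_n$ in $C(K_b)$.

If $b\in W$, then $K_b$ is countable. Every subsequence of $(e_n)$ then has a pointwise convergent subsequence, which is weakly Cauchy by dominated convergence. So $(e_n)$ has no $\ell_1$-subsequence in $X_b$. The set of $b$ such that $(e_n)$ has no \emph{hyperarithmetical} $\ell_1$-subsequence in $X_b$ is $\Sigma^1_1$, and it contains $W$. It therefore contains some $b\notin W$. We use this $X_b$.

Let $H\in\HYP$ be infinite. Choose $a\in W$ and $i$ such that the $i$-th machine with oracle $f_a$ computes $p\mapsto\min(H\cap[p,\infty))$. Since $a\prec b$, there is an infinite $b$-run $P$ along $f_a$ starting with $\langle a,i\rangle$. It is hyperarithmetical, and each interval $[p_k,p_{k+1})$ meets $H$. Thus $z_P$ takes both values infinitely often on $H$. Let $\varphi$ be evaluation at $z_P$.
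\end{proof}

The model $\HYP$ satisfies $\Sigma^1_1\text{-}\mathsf{DC}_0$ \cite[Section VIII.4]{Sim} and is closed under the $\alpha$-th jump for each computable $\alpha$. With Theorem \ref{cvz}, this proves Theorem \ref{main}(2).

\section{Upper bound}\label{upper}

The system $\ATR$ proves the open Ramsey theorem \cite[Section V.9]{Sim}: for each $\Sigma^0_1$ property of infinite sets there is an infinite $H$ such that all or none of its infinite subsets have the property. We arrange Farahat's argument so that it uses this theorem only once.

\begin{theorem}[$\ATR$]\label{atr}
$\CI$ holds.
\end{theorem}

\begin{proof}
Let $T$ be a grid tree, and let $(r_k,s_k)$ list all pairs of thresholds. Call a set of even size \emph{$k$-alternated} if a path of $T$ realizes the pattern $0101\cdots01$ on it with thresholds $r_k<s_k$. This is a $\Pi^0_1$ property. Consider the following $\Sigma^0_1$ property of $X$: for every $k\leq\min X$, some initial segment of $X\setminus\{\min X\}$ of even size is not $k$-alternated. Let $H$ be homogeneous for it.

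Suppose all infinite subsets of $H$ have the property. If a path $z$ is not Cauchy along $H$, then for some $k$ it is infinitely often at most $r_k$ and infinitely often at least $s_k$ on $H$. This gives an infinite $X\subseteq H$ with $\min X\geq k$ that lacks the property. So $H$ is convergent.

Suppose no infinite subset has the property, and let $h=\min H$. We claim that for some $k\leq h$ and some tail $H'$ of $H$, all subsets of $H'$ of even size are $k$-alternated. Otherwise choose subsets $\{h\}<F_0<\dots<F_h$ of $H$ of even size, with $F_k$ not $k$-alternated. Any infinite subset of $H$ beginning with $\{h\}\cup F_0\cup\dots\cup F_h$ then has the property, a contradiction.

The second, fourth, sixth, \dots\ elements of $H'$ form an independent set. Indeed, any pattern on them extends to an alternating pattern of even length by inserting some of the other elements of $H'$.
\end{proof}

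With Lemma \ref{reduction}, this proves Theorem \ref{main}(1).

\section{Omitting Turing jumps}\label{omit}

Both constructions in this section have the same plan. If a tree has no independent set in the current model, we add a generic set and show that it is convergent. Later extensions are then kept from adding a path that destroys convergence.

\subsection{The first jump}

Fix a grid tree $T$ and thresholds $r<s$. A function $g$ is a \emph{rate} for an infinite set $H$ if some path of $T$ oscillates on $H\cap[m,g(m))$ for every $m$. By compactness the rates form a $\Pi^0_1(T\oplus H)$ subset of $\N^\N$. It is upward closed in the pointwise order. If a path $z$ is not Cauchy along $H$, then $z\oplus H$ computes a rate for suitable thresholds.

Mathias forcing over a Scott ideal $\M$ has conditions $(\sigma,Y)$, where $\sigma$ is finite, $Y\in\M$ is infinite and $\sigma<Y$. An extension adds finitely many elements of $Y$ to $\sigma$ and shrinks $Y$. A computation from a finite set $F$ is understood to query $F$ only up to $\max F$.

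\begin{lemma}\label{norate}
Let $\M$ be a countable Scott ideal containing $Z$ and $T$, but no independent set for $T$. If $H$ is sufficiently Mathias generic over $\M$, then $Z\oplus H$ computes no rate for $H$.
\end{lemma}

\begin{proof}
Suppose $(\sigma,Y)$ forces that $\Gamma^H$ is a rate, where $\Gamma$ is a functional with oracle $Z$. We define finite sets $B_0<B_1<\cdots$ in $Y$. Let $m_0=\min Y$ and $m_{j+1}=\max B_j+1$. Call $C\subseteq Y\cap[m_j,\infty)$ \emph{$j$-sufficient} if for each $\tau\subseteq Y\cap[0,m_j)$ there is a nonempty finite $\rho\subseteq C$ with
\[
\Gamma^{\sigma\cup\tau\cup\rho}(m_j)\!\downarrow\ \leq\max\rho .
\]
Since totality is forced, every infinite $C\in\M$ of this kind is $j$-sufficient. As $\M$ is a Scott ideal, compactness gives a finite $B_j\subseteq Y\cap[m_j,\infty)$ such that every coloring of $B_j$ with $4^{3^{m_j}}$ colors has a $j$-sufficient color class. We find $B_j$ by search, so the sequence $(B_j)$ is in $\M$.

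Fix $N$. We choose $C_j\subseteq B_j$ for $j=N,N-1,\dots,0$. Color $n\in B_j$ by the set of pairs $(\pi,\varepsilon)$, with $\pi$ a pattern with domain below $m_j$ and $\varepsilon<2$, such that some path realizes $\pi\cup\{(n,\varepsilon)\}$ and oscillates on each of $C_{j+1},\dots,C_N$. There are at most $4^{3^{m_j}}$ colors. Let $C_j$ be a $j$-sufficient class.

Now choose $\rho_j\subseteq C_j$ for $j=0,\dots,N$ with $\Gamma^{\sigma\cup\rho_0\cup\dots\cup\rho_j}(m_j)\leq\max\rho_j$. Some generic set below $(\sigma,Y)$ begins with $\sigma\cup\rho_0\cup\dots\cup\rho_N$. Hence some path oscillates on each of $C_0,\dots,C_N$.

Let $n_j=\min C_j$. We claim that each pattern $\pi$ on $\{n_0,\dots,n_{j-1}\}$ is realized by a path that oscillates on each of $C_j,\dots,C_N$. We have just proved this for $j=0$. Such a path shows that $(\pi,0)$ and $(\pi,1)$ both belong to the color of $C_j$. Since $n_j$ has that color, the claim passes from $j$ to $j+1$.

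So the paths shatter $\{n_0,\dots,n_N\}$. As $N$ was arbitrary, the $\Pi^0_1$ class of independent sets with thresholds $r<s$ and one element in each $B_j$ is nonempty. It has a member in $\M$, a contradiction.
\end{proof}

\begin{theorem}\label{first}
There is an $\omega$-model of $\WKL+\CI$ that omits $\emptyset'$.
\end{theorem}

\begin{proof}
Call $X\geq_TZ$ \emph{mild over} $Z$ if every upward closed $\Pi^0_1(Z)$ subset of $\N^\N$ with an $X$-computable member has a $Z$-computable member. This relation is transitive.

By iterating the hyperimmune-free basis theorem \cite{JS}, each $Z$ lies in a countable Scott ideal $\M$ whose functions are all majorized by $Z$-computable ones. Then $Z\oplus X$ is mild over $Z$ for $X\in\M$. So is $Z\oplus H$, for $H$ sufficiently Mathias generic over $\M$. Indeed, suppose $(\sigma,Y)$ forces that $\Gamma^{Z\oplus H}$ lies in a closed set. Searching for longer and longer extensions of $\sigma$ within $Y$, we compute a member of that set from $Z\oplus Y$.

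Build $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$, each mild over its predecessor, treating every binary tree and every grid tree computable in some $Z_n$. At stage $n$ take $\M$ as above for $Z_n$. For an infinite binary tree, join a path in $\M$. For a grid tree, join an independent set in $\M$ if there is one, and otherwise join a generic $H$. In the last case $Z_{n+1}$ computes no rate for $H$, for any thresholds, by Lemma \ref{norate}. By mildness no later $Z_m$ does. So $H$ is convergent in the ideal generated by the $Z_n$.

Finally, the functions majorizing the settling time of $\emptyset'$ form an upward closed $\Pi^0_1$ set with no computable member. Hence the ideal omits $\emptyset'$.
\end{proof}

\subsection{Transfinite jumps}

Fix a computable ordinal $\lambda=\omega^\gamma$ with $\gamma\geq1$, and put
\[
\M(Z)=\{X:X\leq_TZ^{(\beta)}\text{ for some }\beta<\lambda\}.
\]
This ideal is closed under the $\beta$-th jump for all $\beta<\lambda$. Ordinary Mathias generics over it grow too fast for our purpose. We use an ultrafilter version of the forcing with largeness classes of Monin and Patey \cite{MP}, and include the details.

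A \emph{family} is a set of finite subsets of $\N$. A set $Y$ \emph{avoids} a family $\A$ if no member of $\A$ is contained in $Y$. An ultrafilter on $\N$ \emph{accepts} $\A$ if none of its members avoids $\A$. It accepts the family $\mathcal S(Y)$ of singletons from $Y$ exactly when it contains $Y$. A collection of families is \emph{consistent} if some ultrafilter accepts all of them.

A \emph{refutation} of a tuple $(\A_0,\dots,\A_{k-1})$, with repetitions allowed, is a partition of $\N$ into $k$ parts whose $i$-th part avoids $\A_i$. A collection is consistent exactly when no tuple from it has a refutation. For in that case the sets avoiding one of its families generate a proper ideal, and any ultrafilter disjoint from this ideal works. The refutations of a tuple of $X$-c.e.\ families form a $\Pi^0_1(X)$ subset of $k^\N$. So consistency of a uniformly $X$-c.e.\ sequence is $\Pi^0_2(X)$.

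\begin{lemma}\label{decide}
Let $\Phi$ and $(\A_i)$ be uniformly $X$-c.e.\ sequences of families, with $\Phi$ consistent. Then $X^{(4)}$ uniformly enumerates a consistent $\Phi'\supseteq\Phi$ and, for each $i$, either puts $\A_i$ in $\Phi'$ or \emph{rejects} it. In the second case it computes a set $Y_i$ avoiding $\A_i$ with $\mathcal S(Y_i)\in\Phi'$.
\end{lemma}

\begin{proof}
Using $X''$, add the $\A_i$ to $\Phi$ one at a time whenever consistency is preserved, and reject the others. Call the result $\Phi_1$. For each rejected $\A_i$, the oracle $X''$ computes a refutation of a tuple from $\Phi_1\cup\{\A_i\}$. Using $X^{(4)}$, successively choose a part $Y_i$ of each refutation so that adding $\mathcal S(Y_i)$ preserves consistency. This is possible because an ultrafilter contains one of the parts. The chosen part lies in an ultrafilter accepting $\Phi_1$, so the family it avoids must be $\A_i$.
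\end{proof}

Fix $Z$. We use computable infinitary sentences about $Z$ and a set $H$. The atomic sentences ``$n\in Z$'' and ``$n\in H$'' have rank $0$. Every other sentence has a rank below $\lambda$ and a c.e.\ set of \emph{children} of smaller rank. It is true when no child is true. For $\delta<\lambda$, the instances of any formula arithmetical in $(Z\oplus H)^{(\delta)}$ are uniformly equivalent to sentences of ranks at most some $\beta<\lambda$ \cite[Chapter 7]{AK}.

By recursion on rank, we define when a finite set $\sigma$ \emph{forces} a sentence $\psi$, and in that case a set $Y_{\sigma,\psi}$. The set $\sigma$ forces ``$n\in H$'' if $n\in\sigma$, and forces ``$n\in Z$'' if $n\in Z$; here $Y_{\sigma,\psi}=\N$. Start with the consistent collection of all $\mathcal S([m,\infty))$. At rank $\beta>0$, apply Lemma \ref{decide} to the collection built so far and the families
\[
\A_{\sigma,\psi}=\{\rho:\sigma<\rho\text{ and }\sigma\cup\rho\text{ forces a child of }\psi\},
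\]
for $\psi$ of rank $\beta$. Say that $\sigma$ forces $\psi$ if $\A_{\sigma,\psi}$ is rejected, and let $Y_{\sigma,\psi}$ be the set avoiding it. Consistency has finite character, so it survives limit stages. By effective transfinite recursion, the data for ranks up to $\beta$ are computable in $Z^{(4\cdot\beta+4)}\in\M(Z)$. Fix an ultrafilter $\V$ accepting all the families collected. It is nonprincipal and contains each $Y_{\sigma,\psi}$.

A \emph{condition} is now a pair $(\sigma,R)$ with $\sigma<R$ and $R\in\V\cap\M(Z)$, ordered as in Mathias forcing. It \emph{secures} $\psi$ if $\sigma$ forces $\psi$ and $R\subseteq Y_{\sigma,\psi}$. A decreasing sequence of conditions, and the union $H$ of its stems, are \emph{$\beta$-generic} if $H$ is infinite and, for each non-atomic $\psi$ of rank at most $\beta$, arbitrarily late conditions secure $\psi$ or a child of $\psi$.

\begin{lemma}\label{truth}
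Each condition begins a $\beta$-generic sequence with $H\in\M(Z)$. In any $\beta$-generic sequence, for $\psi$ of rank at most $\beta$:
\begin{enumerate}
\item[(a)] if some condition secures $\psi$, then $\psi$ is true;
\item[(b)] if $\psi$ is true, then arbitrarily late conditions secure it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\sigma,R)$ and a non-atomic $\psi$ be given. If $\sigma$ forces $\psi$, intersect $R$ with $Y_{\sigma,\psi}$. Otherwise $\V$ accepts $\A_{\sigma,\psi}$, so $R$ contains a member $\rho$ of it. Add $\rho$ to the stem and shrink the reservoir to secure a child. These steps are computable from the initial reservoir and $Z^{(4\cdot\beta+4)}$, which proves the first assertion.

Items (a) and (b) are clear for atomic sentences, and follow together by induction on rank. Suppose $(\sigma,R)$ secures $\psi$ and a child is true. By (b), a later stem $\sigma\cup\rho$ forces that child. Then $\rho\subseteq Y_{\sigma,\psi}$ belongs to $\A_{\sigma,\psi}$, which is impossible. If $\psi$ is true, then by (a) no child is ever secured, so genericity gives (b).
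\end{proof}

\begin{proposition}\label{step}
Let $H$ be $\beta$-generic for all $\beta<\lambda$.
\begin{enumerate}
\item A $\Pi^0_2$ class with parameter in $\M(Z)$ that has a member in $\M(Z\oplus H)$ has one in $\M(Z)$.
\item If a grid tree $T\in\M(Z)$ has no independent set in $\M(Z)$, then each of its paths in $\M(Z\oplus H)$ is Cauchy along $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) That a given reduction from $(Z\oplus H)^{(\delta)}$ produces a member of the class is a true sentence $\psi$, of some rank $\beta$. Some condition secures it. By Lemma \ref{truth}, $\psi$ is also true of a $\beta$-generic $H_0\in\M(Z)$. The reduction applied to $(Z\oplus H_0)^{(\delta)}$ gives the required member.

(2) Suppose not. For some thresholds $r<s$ and some reduction from $(Z\oplus H)^{(\delta)}$, with output $z$, a condition $p_\emptyset$ secures the sentence $\psi$ saying that $z$ is a path of $T$ that oscillates on every tail of $H$. Let $\theta_{n,\varepsilon}$ say that $z$ realizes $\{(n,\varepsilon)\}$. Let $\beta$ bound the ranks of all these sentences. For $p=(\sigma,R)$ extending $p_\emptyset$ and $\varepsilon<2$, put
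\[
G_{p,\varepsilon}=\{n:\sigma\cup\rho\text{ forces }\theta_{n,\varepsilon}\text{ for some finite }\rho\subseteq R\}\in\M(Z).
\]
We claim that $G_{p,\varepsilon}\in\V$. Otherwise take a $\beta$-generic sequence through $p_\emptyset$, $p$ and $(\sigma,R\setminus G_{p,\varepsilon})$. It satisfies $\psi$, so $\theta_{n,\varepsilon}$ is true for some $n\in R\setminus G_{p,\varepsilon}$. By Lemma \ref{truth}(b), $n\in G_{p,\varepsilon}$, a contradiction.

Now construct $n_0<n_1<\cdots$ and a condition $p_\pi$ for each pattern $\pi$ on $\{n_0,\dots,n_{j-1}\}$. The finitely many sets $G_{p_\pi,\varepsilon}$ at stage $j$ lie in $\V$, so we can find $n_j>n_{j-1}$ in all of them. Extend each $p_\pi$ in two ways, securing $\theta_{n_j,0}$ and $\theta_{n_j,1}$. The construction is computable from the reservoir of $p_\emptyset$ and $Z^{(4\cdot\beta+4)}$. A $\beta$-generic sequence through the chain from $p_\emptyset$ to $p_\pi$ yields a path of $T$ realizing $\pi$. Thus $\{n_j:j\in\N\}\in\M(Z)$ is independent, contrary to assumption.
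\end{proof}

\begin{theorem}\label{trans}
There is an $\omega$-model of $\CI$ that is closed under the $\beta$-th jump for all $\beta<\lambda$ and omits $\emptyset^{(\lambda)}$.
\end{theorem}

\begin{proof}
Let $Z_0=\emptyset$ and $Z_{n+1}=Z_n\oplus H_n$, with $H_n$ as in Proposition \ref{step} for $Z_n$. Let $\mathcal N=\bigcup_n\M(Z_n)$. By part (1) of the proposition, a $\Pi^0_2$ class with parameter in $\M(Z_n)$ and a member in $\mathcal N$ has a member in $\M(Z_n)$. As $\emptyset^{(\lambda)}$ is a $\Pi^0_2$ singleton, it is not in $\mathcal N$.

Let $T\in\M(Z_n)$ have no independent set in $\mathcal N$. For given thresholds, the paths oscillating on every tail of $H_n$ form a $\Pi^0_2$ class. By part (2) it has no member in $\M(Z_{n+1})$, and hence none in $\mathcal N$. So $H_n$ is convergent for $T$ in $\mathcal N$.
\end{proof}

Theorem \ref{main}(3) follows from Lemma \ref{reduction} and Theorems \ref{cvz}, \ref{first} and \ref{trans}, taking $\lambda=\alpha\cdot\omega$.

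\section{Conservation through large finite sets}\label{cons}

We use the method of cuts of Kirby and Paris \cite{KP}, as in \cite{PY}. The difficulty is that a convergent set has to be fixed before we know which paths will belong to the final model. We therefore need one finite set that controls all paths at once and on all scales.

\subsection{A largeness notion}

Throughout this section $(M,\mathcal X)$ is a countable nonstandard model of $\RCA$. We fix an increasing function $b\in\mathcal X$ and a nonstandard number $m_0$. The trees, sets and colorings in the lemmas are $M$-finite. The inductions concern primitive recursive properties of such objects, so they are available in $M$.

By the finite Ramsey theorem \cite[Section II.1]{HP}, there is an increasing primitive recursive $f$, with $f(m)>m$, that has the following property:
\begin{itemize}
\item[$(*)$] if all subsets of a set of size $f(m)$ are colored with at most $2^{3m^2}$ colors, there is a subset of size $m$ within which the color of a set depends only on its size.
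\end{itemize}
Write $f^j$ for the $j$-th iterate of $f$, and put $N(u)=f^u(u)$.

\begin{definition}
A \emph{scale of height $c$} is a finite rooted tree whose nodes are numbers, such that:
\begin{enumerate}
\item all leaves have depth $c$, and each other node $u$ has $N(u)$ children;
\item the numerical order lists the nodes depth first, with each node before its children;
\item if $w^-<w$ are consecutive nodes, then $w\geq2^{5N(w^-)}$ and $w>b(w^-)$.
\end{enumerate}
\end{definition}

For each standard $c$, there is a scale of height $c$ with any given root. This follows by external induction on $c$, building the subtrees one after another by primitive recursion. By $\Sigma^0_1$ overspill, we can fix a scale with root $m_0$ and nonstandard height $c\leq m_0$.

We count a node among its own descendants. For a set $Y$ of leaves, $Y_u$ is the set of descendants of $u$ in $Y$. The node $u$ \emph{meets} $Y$ if $Y_u\neq\emptyset$.

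\begin{definition}
Let $L\subseteq[0,c)$. A nonempty set $Y$ of leaves descending from $u$ is \emph{$(L,j)$-large in $u$} if every descendant $v$ of $u$ that meets $Y$ and has depth in $L$ has at least $f^j(v)$ children meeting $Y$.
\end{definition}

If $Y$ is $(L,j)$-large in $u$ and a descendant $w$ meets $Y$, then $Y_w$ is $(L,j)$-large in $w$. The set of all leaves is $([0,c),c)$-large in the root.

\subsection{Two partition lemmas}

Both lemmas are proved by induction on the height of $u$, and are trivial when $u$ is a leaf. Given $Y$ that is $(L,j+1)$-large in $u$, we first thin each nonempty $Y_w$ to a set $H_w$ that is $(L,j)$-large in $w$. Here $w$ runs over the children of $u$ \emph{from last to first}. We then color the sets of these children with at most $2^{3u^2}$ colors and make a \emph{selection}. If $\dep(u)\in L$, we use $(*)$ to keep $f^j(u)$ children among which the color of a set depends only on its size. Otherwise we keep just one child. The union $H$ of the retained $H_w$ is $(L,j)$-large in $u$.

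The first lemma is a version of the grouping arguments of \cite{PY,KY}.

\begin{lemma}\label{pairs}
Let $Y$ be $(L,j+1)$-large in $u$. Let $\chi$ color $Y$ with at most $u$ colors, and let $g$ color the pairs of leaves with two colors. There are $H\subseteq Y$, $(L,j)$-large in $u$, and $\gamma\colon L\to2$ such that $\chi$ is constant on $H$ and the following holds. For $p<q$ in $H$, the depth $l$ of their last common ancestor is in $L$, and $g(p,q)=\gamma(l)$.
\end{lemma}

\begin{proof}
For a child $w$, apply the induction hypothesis to the coloring that sends $n\in Y_w$ to the list of $\chi(n)$, the values $g(p,n)$ for leaves $p<w$, and the values $g(n,\min H_{w'})$ for later children $w'$ meeting $Y$. It has at most $u\cdot2^{w^-+1}\cdot2^{N(u)}\leq w$ colors. We obtain $H_w$ and $\gamma_w$. For children $w<w'$, the coloring $g$ is now constant on $H_w\times H_{w'}$. Make a selection so that this constant, the value of $\chi$ and the function $\gamma_w$ do not depend on the retained children. This needs at most $2u\cdot2^c\leq2^{3u^2}$ colors.
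\end{proof}

For the second lemma, fix a finite set $\K$ of finite grid sequences. A \emph{shape} is a tuple $\kappa=(r,s,d,L',j')$, where $r<s$ are thresholds, $d\leq c$ and $L'\subseteq[0,d)$. We identify a shape with its code, which we assume exceeds the codes of its entries. Let $[\pi]_\kappa$ be the set of members of $\K$ that realize $\pi$ with the thresholds of $\kappa$. Put $n_\kappa(v)=f^{j'}(v)$ if $\dep(v)\in L'$, and $n_\kappa(v)=1$ otherwise.

Given a set $H$ of leaves and a node $v$ meeting $H$, we define sets $A_v(\kappa)\subseteq\K$ and $F_v(\kappa)\subseteq H_v$. Both are empty if $\dep(v)>d$.
\begin{itemize}
\item If $\dep(v)=d$, then $A_v(\kappa)$ consists of the $z\in\K$ that oscillate on $H_v$, and $F_v(\kappa)=\{\min H_v\}$.
\item If $\dep(v)<d$, then $z\in A_v(\kappa)$ when $z\in A_w(\kappa)$ for at least $n_\kappa(v)$ children $w$ of $v$ meeting $H$. The set $F_v(\kappa)$ is the union of $F_w(\kappa)$ over the first $n_\kappa(v)$ children meeting $H$, or over all of them if there are fewer.
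\end{itemize}
These sets depend only on $H_v$. A member of $A_v(\kappa)$ oscillates on a large system of blocks. We show that, for a suitable $H$, one such sequence suffices to shatter the canonical set $F_v(\kappa)$.

\begin{lemma}\label{key}
Let $Y$ be $(L,j+1)$-large in $u$, and let $\F$ be a collection of at most $u$ subsets of $\K$. There is $H\subseteq Y$, $(L,j)$-large in $u$, such that the following hold for each descendant $v$ of $u$ meeting $H$, each $\C\in\F$ and each shape $\kappa=(r,s,d,L',j')<v$.
\begin{enumerate}
\item[(a)] For $\varepsilon<2$, whether $\C\cap[\{(n,\varepsilon)\}]_\kappa$ is empty does not depend on $n\in H_v$.
\item[(b)] If $\C\cap A_v(\kappa)\neq\emptyset$, then $F_v(\kappa)$ is $(L',j')$-large in $v$, and $\C$ shatters it with thresholds $r<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
When we reach a child $w$ of $u$, the sets $H_{w'}$ and $A_{w'}(\kappa)$ are already defined for the later children $w'$ meeting $Y$. Let $\F_w$ consist of the sets
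\[
\C\cap[\pi]_\kappa\cap\bigcap_{w'\in R}A_{w'}(\kappa),
\]
where $\C\in\F$, $\kappa<u$, $\pi$ is a pattern on leaves smaller than $w$, and $R$ is a set of these later children. Taking $\pi$ and $R$ empty shows that $\F\subseteq\F_w$. Moreover,
\[
|\F_w|\leq u^2\cdot3^{w^-+1}\cdot2^{N(u)}\leq2^{5N(w^-)}\leq w.
\]
Let $H_w$ be given by the induction hypothesis for $Y_w$ and $\F_w$.

Color each nonempty set $R$ of children meeting $Y$ by the following data, for all $\C\in\F$, $\kappa<u$ and $\varepsilon<2$:
\begin{itemize}
\item whether $\C\cap\bigcap_{w\in R}A_w(\kappa)$ is empty;
\item whether $\C\cap[\{(n,\varepsilon)\}]_\kappa$ is empty for $n\in H_{\min R}$.
\end{itemize}
The second item is well defined by (a) for the children. There are at most $2^{3u^2}$ colors, so we can make a selection and obtain $H$. For proper descendants $v$, the conclusions hold by induction. For $v=u$, item (a) holds by the selection. It remains to prove (b) for $u$.

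Suppose $\C\cap A_u(\kappa)\neq\emptyset$. If $\dep(u)=d$, a member of $\C$ oscillates on $H$. By (a), $\C$ realizes both patterns on $\{\min H\}$, as required.

Let $\dep(u)<d$ and $t=n_\kappa(u)$. A member of $\C$ lies in $A_w(\kappa)$ for $t$ retained children $w$. By the selection,
\[
\C\cap A_{w_1}(\kappa)\cap\dots\cap A_{w_t}(\kappa)\neq\emptyset,
\]
where $w_1<\dots<w_t$ are the first $t$ retained children. So each $F_{w_i}(\kappa)$ is $(L',j')$-large in $w_i$, and their union $F_u(\kappa)$ is $(L',j')$-large in $u$.

Let $\pi$ be a pattern with domain $F_u(\kappa)$, and let $\pi_i$ be its restriction to the first $i$ pieces. We prove by induction on $i\leq t$ that
\[
\C\cap[\pi_i]_\kappa\cap A_{w_{i+1}}(\kappa)\cap\dots\cap A_{w_t}(\kappa)\neq\emptyset.
\]
The case $i=0$ is above. If it holds for $i<t$, then
\[
\C'=\C\cap[\pi_i]_\kappa\cap A_{w_{i+2}}(\kappa)\cap\dots\cap A_{w_t}(\kappa)
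\]
belongs to $\F_{w_{i+1}}$ and meets $A_{w_{i+1}}(\kappa)$. By (b) for $w_{i+1}$, it shatters $F_{w_{i+1}}(\kappa)$. This gives the case $i+1$. The case $i=t$ says that a member of $\C$ realizes $\pi$.
\end{proof}

\subsection{Building the cut}

For a proper cut $I$ of $M$, let $\Cod(M/I)$ be the set of traces on $I$ of $M$-finite sets. The cut is \emph{semiregular} if $E\cap I$ is bounded in $I$ whenever $E$ is $M$-finite and $|E|\in I$. In that case $(I,\Cod(M/I))\models\WKL$ \cite[Section IX.3]{Sim}.

\begin{proposition}\label{cut}
There is a proper cut $I$ containing $m_0$ and closed under $b$ such that $(I,\Cod(M/I))\models\WKL+\RT^2_2+\CI$.
\end{proposition}

\begin{proof}
Call $Y$ a \emph{condition} if it is $(L,j)$-large in some node $u$, where $L\subseteq[\dep(u),c)$, $j\leq c$, and both $|L|$ and $j$ are nonstandard. Starting from the set of all leaves, we build a decreasing sequence of conditions $Y^0,Y^1,\dots$ by steps of four kinds. Below, $Y$ is the current condition, with witnesses $u,L,j$.

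\smallskip
\emph{Step A: a set $E$ with $|E|\leq\min Y$.} Let $v$ be the last node meeting $Y$ whose depth is the second element of $L$. There are at least two nodes of this depth meeting $Y$, so $v>\min Y$. Hence $v$ has more than $|E|$ children $w$ meeting $Y$. The intervals $[w,\max Y_w]$ are disjoint, so one of them misses $E$. Pass to this $Y_w$, which is a condition with witness node $w>\min Y$.

\smallskip
\emph{Step B: a $2$-coloring $g$ of pairs of leaves.} Apply Lemma \ref{pairs}, and take $L'\subseteq L$ of at least half the size on which $\gamma$ is constant. At each node with depth in $L\setminus L'$, keep only the first child meeting $H$. The result is a $g$-homogeneous condition.

\smallskip
\emph{Step C: a set $\widehat T$.} Let $\K$ be the set of grid sequences all of whose initial segments are in $\widehat T$. Suppose $Y$ contains a condition $F$ that $\K$ shatters, with thresholds whose codes are below $\min F$. Then pass to $F$. Otherwise pass to the set $H$ of Lemma \ref{key} for $\F=\{\K\}$, and say that $\widehat T$ has been \emph{assigned} $H$.

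\smallskip
\emph{Step D: a set $\widehat T$ already assigned $H$, a sequence $z$ in the corresponding $\K$, and $k\geq1$.} We act only if $\min Y$ exceeds $2k$ and all shapes $(i/k,(i+1)/k,d,L',j')$ with $-k\leq i<k$ and $j'\leq c$. First apply Step A to the empty set. The witness node $u$ now exceeds these bounds too, and descends from the node used in Step C. Choose $d\in L$ such that $L'=L\cap[0,d)$ and $L\setminus L'$ both have nonstandard size.

We claim that some node $w$ of depth $d$ meeting $Y$ satisfies
\begin{equation}\label{small}
|z(p)-z(q)|<2/k\quad\text{for all }p,q\in H_w\text{ below }|z|.
\end{equation}
Suppose not. For each such $w$, choose $i$ with $-k\leq i<k$ such that $z$ oscillates on $H_w$ with thresholds $i/k<(i+1)/k$. Give the leaves in $Y_w$ the color $i$. By Lemma \ref{pairs}, a subset $Y'\subseteq Y$ of one color $i$ is $(L,j-1)$-large in $u$. Let $\kappa=(i/k,(i+1)/k,d,L',j-1)$. Working up from depth $d$ through the nodes meeting $Y'$, we get $z\in A_u(\kappa)$, where this set is computed from $H$. By Lemma \ref{key}(b), $F_u(\kappa)\subseteq H$ is a condition shattered by $\K$. The codes of its thresholds are below $u$. So the first case would have applied in Step C, a contradiction.

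Pass to $Y_w$ for a node $w$ satisfying \eqref{small}. It is a condition with level set $L\setminus L'$.

\smallskip
Since $M$ is countable, we can treat each instance of Steps B and C once, and attempt each instance of Steps A and D infinitely often. Let $I=\{m:m\leq\min Y^i\text{ for some }i\}$. By Step A the minima increase infinitely often. So each $Y^i\cap I$ is unbounded in $I$, and $\max Y^i\notin I$. By the spacing of the scale, $I$ is closed under $b$. Step A makes $I$ semiregular, and Step B gives $\RT^2_2$.

Let $T=\widehat T\cap I$ be a grid tree in $(I,\Cod(M/I))$. Suppose Step C produced $F$. Each pattern on a bounded subset of $F\cap I$ extends to $F$, so it is realized by some $z\in\K$ of length greater than $\max F$. The initial segments of $z$ with length in $I$ belong to $T$. Hence $F\cap I$ is independent.

Suppose instead that $\widehat T$ was assigned $H$. Take a path of $T$ in $\Cod(M/I)$, and a code for its graph. The longest member $z$ of $\K$ that follows this code, always taking the least coded value, has length outside $I$ and extends the path. Let $k\in I$ be positive. Since $c\in I$ and $I$ is closed under primitive recursive functions, Step D eventually acts for $\widehat T$, $z$ and $k$. Its node $w$ lies in $I$, and $H_w$ contains all elements of $H\cap I$ above $w$. By \eqref{small}, the path varies by less than $2/k$ on this tail. Thus $H\cap I$ is convergent.
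\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Suppose $\RCA$ does not prove $\forall X\,\forall x\,\exists y\,\forall t\,\theta(X,x,y,t)$, where $\theta$ is bounded. Take a countable nonstandard model $(M,\mathcal X)$ of $\RCA$, with $X\in\mathcal X$ and $x\in M$, satisfying $\forall y\,\exists t\,\neg\theta(X,x,y,t)$. Choose an increasing $b\in\mathcal X$ such that $b(y)$ bounds the least witness $t$, and a nonstandard $m_0\geq x$. Let $I$ be given by Proposition \ref{cut}. Then $X\cap I\in\Cod(M/I)$, and closure under $b$ shows that the sentence also fails in $(I,\Cod(M/I))$. By Lemma \ref{reduction}, this structure satisfies $\WKL+\RT^2_2+\ROS$.

The last assertion follows because $\RCA$ is $\Pi^0_2$-conservative over primitive recursive arithmetic \cite[Section IX.3]{Sim}.
\end{proof}

\begin{remark}
The class $\forall\Pi^0_3$ cannot be enlarged to $\Pi^0_4$. Given $\chi\colon\N\to k$, apply $\ROS$ to the real numbers $\chi(n)+1$. There is no $\ell_1$-sequence in $\mathbb R$, so we obtain an infinite set on which $\chi$ is constant. Thus $\ROS$ implies the infinite pigeonhole principle, and hence $\Sigma^0_2$ bounding. The latter has $\Pi^0_4$ consequences that $\RCA$ does not prove \cite{HP}.
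\end{remark}

\section{Conclusions and perspectives}

Rosenthal's $\ell_1$ theorem lies below $\ATR$ and outside the hierarchy of Ramsey theorems for $\alpha$-large sets. No level proves it, and it does not raise any level from dimension three onward. Its $\Pi^0_2$ consequences are all provable in primitive recursive arithmetic. We have not identified a previously studied principle equivalent to it, and the main theorem rules out the usual candidates.

Several questions remain. Is $\RCA+\ROS$ conservative over $\RCA$ with $\Sigma^0_2$ bounding for $\Pi^1_1$ sentences? Does $\ROS$ imply weak K\"onig's lemma or $\RT^2_2$? Finally, Ramsey's theorem for barriers underlies other results on subsequences in Banach spaces, such as Elton's theorem on near unconditionality and the summability dichotomies of \cite{AMT}. It would be interesting to know which of them behave like Rosenthal's theorem, and which recover the transfinite jumps used in their proofs.

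\begin{thebibliography}{99}

\bibitem{AMT} S. A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998), 157--193.

\bibitem{AK} C. J. Ash and J. F. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem{CVZ} L. Carlucci, A. Volpi and K. Zdanowski, \emph{The strength of Ramsey's theorem for $\alpha$-large sets}, arXiv:2603.22579, 2026.

\bibitem{CZ} L. Carlucci and K. Zdanowski, \emph{The strength of Ramsey's theorem for coloring relatively large sets}, J. Symb. Log. 79 (2014), 89--102.

\bibitem{Debs} G. Debs, \emph{Effective properties in compact sets of Borel functions}, Mathematika 34 (1987), 64--68.

\bibitem{Far} J. Farahat, \emph{Espaces de Banach contenant $\ell^1$, d'apr\`es H. P. Rosenthal}, S\'eminaire Maurey--Schwartz 1973--1974, \'Ecole Polytechnique, 1974.

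\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

\bibitem{Har} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. 131 (1968), 526--543.

\bibitem{JS} C. G. Jockusch, Jr. and R. I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{KP} L. A. S. Kirby and J. B. Paris, \emph{Initial segments of models of Peano's axioms}, Lecture Notes in Math. 619, Springer, 1977, 211--226.

\bibitem{KY} L. A. Ko{\l}odziejczyk and K. Yokoyama, \emph{Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs}, Selecta Math. 26 (2020), article 56.

\bibitem{Kre} A. P. Kreuzer, \emph{The cohesive principle and the Bolzano--Weierstra{\ss} principle}, Math. Log. Q. 57 (2011), 292--298.

\bibitem{MP} B. Monin and L. Patey, \emph{The weakness of the pigeonhole principle under hyperarithmetical reductions}, J. Math. Log. 21 (2021), 2150013.

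\bibitem{PY} L. Patey and K. Yokoyama, \emph{The proof-theoretic strength of Ramsey's theorem for pairs and two colors}, Adv. Math. 330 (2018), 1034--1070.

\bibitem{Ros} H. P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

\bibitem{Sac} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Sho} R. A. Shore, \emph{Almost theorems of hyperarithmetic analysis}, J. Symb. Log. 88 (2023), 664--696.

\bibitem{Sim} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
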